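# Bendings of arbitrarily many reflections and the discreteness of pentagons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study decompositions of an isometry of the complex hyperbolic plane into $n$ reflections. For every $n\ge4$ and every isometry, we show that two nondegenerate decompositions with the same signs, not all positive, are connected by finitely many bendings exactly when they have the same area. This extends Anan'in's theorem on three reflections. We deduce that the relations of length at most $4$ and one pentagon are defining relations for $\mathrm{PU}(2,1)$. Finally, we prove Anan'in's conjecture that every pentagon is faithful and discrete.

## 1. Introduction

Let $V$ be a $3$-dimensional complex space with a hermitian form of signature $++-$, linear in the first argument. The negative, isotropic, and positive points of $\mathbb PV$ form the sets $\mathrm BV=\mathbb H^2_{\mathbb C}$, $\mathrm SV$, and $\mathrm EV$. We use the same letter for a point and its representative. The sign of $p$ is $\sigma p$, the line through $p,q$ is $\mathrm L(p,q)$, and a line is *hyperbolic* if it meets $\mathrm BV$. For nonisotropic points, put
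$$\operatorname{ta}(p,q):=\frac{|\langle p,q\rangle|^2}{\langle p,p\rangle\langle q,q\rangle},\qquad R(p):x\mapsto2\frac{\langle x,p\rangle}{\langle p,p\rangle}p-x .$$
Anan'in [Ana] singled out three kinds of *short relations* between the reflections $R(p)\in\mathrm{SU}V$:

- *cancellations* $R(p)R(p)=1$;
- *orthogonal relations* $R(p_3)R(p_2)R(p_1)=1$, for pairwise orthogonal points;
- *bendings* $R(q_2)R(q_1)=R(p_2)R(p_1)$, where $q_1,q_2$ result from sliding two distinct nonorthogonal points $p_1,p_2$ along their geodesic, with signs and tance preserved.

A *tuple* is a sequence $p_1,\dots,p_n$ of nonisotropic points. We write $R_j:=R(p_j)$ and call $R_n\dots R_1$ its *product*. Its *class* consists of the tuples obtained by finitely many bendings of consecutive points. A tuple is a *chain* if consecutive points are distinct and nonorthogonal. A chain is *regular* if it lies neither in a line nor in a real plane.

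The main theorem of [Ana] (Theorem 4.2.2, with Corollary 4.1.5) describes the classes of triples with at most one positive point. An extension to more reflections is proposed there. Franco and Grossi [FGr] studied products of three special elliptic isometries and relations of length $5$. For longer tuples one needs an invariant, the *area*, defined in 3.1. Given the signs and the product, it is determined up to a constant in $2\pi\mathbb Z$. It plays the role of the Toledo invariant, which labels the components for closed surface groups [Xia].

**1.1. Theorem.** *Let $\mathcal X$ be the set of $n$-tuples with given signs and given product $F\in\mathrm{SU}V$.*

(a) *For $n\ge3$, the class of any regular tuple is open in $\mathcal X$.*

(b) *Let $n\ge4$, and let $n\ge5$ if $F$ is scalar. Suppose that each of two regular tuples in $\mathcal X$ has consecutive points spanning a hyperbolic line; this is automatic unless all signs are positive. Then the tuples are connected by finitely many bendings iff their areas are equal.*

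Part (a) shows that bendings realize the identity component of the centralizer of $F$. For $n=3$ and at most one positive point, this is the nonreal case of [Ana, Theorem 4.2.2]. We do not count the all-positive classes in which no consecutive pair ever spans a hyperbolic line.

If the length may change, no hypothesis is needed. A *pentagon* is a relation $R_5\dots R_1=\delta$, $\delta^3=1$, with at most one positive point and with cyclically consecutive points distinct and nonorthogonal. Pentagons exist for every $\delta$ [Ana, 5.3].

**1.2. Theorem.** *Two tuples of arbitrary lengths can be transformed into each other by short relations iff they have the same product and the same area. The short relations and any one pentagon with $\delta\ne1$ are defining relations for $\mathrm{PU}V$.*

A pentagon gives a representation of $H_5:=\langle r_1,\dots,r_5\mid r_j^2=r_5\dots r_1=1\rangle$. If $\delta=1$, it is $\mathbb R$-fuchsian, faithful, and discrete [Ana, 5.5], [ABG]. For $\delta\ne1$, Botós and Franco [BFr] found an open set of faithful and discrete pentagons. We prove [Ana, Conjecture 1.2] in full.

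**1.3. Theorem.** *Every pentagon gives a faithful and discrete representation $H_5\to\mathrm{PU}V$. If $\delta\ne1$, the representation is convex cocompact and preserves a foliation of $\mathbb H^2_{\mathbb C}$ by complex geodesics.*

Theorems 1.2 and 1.3 also give [Ana, Conjecture 1.1], with a single basic relation, provided that words may get longer during a derivation. We make no claim about the version that allows only shortening. In the Poincaré disc that version fails [Fra].

Some ideas come from earlier work. The area extends the one used in [ABG] for the Poincaré disc. Lemma 3.4 is a variant of the rank one computation behind Levelt's theorem on hypergeometric groups [BHe]. Families of disjoint complex geodesics underlie the disc bundles of [AGG] and [BFr]. We construct such families without a fundamental polyhedron.

## 2. Classes are open

In this section, we prove Theorem 1.1 (a).

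Write $R_j=2P_j-1$, where $P_j$ is the orthogonal projection onto $\mathbb Cp_j$. Bending $p_j,p_{j+1}$ means applying $\exp s[P_j,P_{j+1}]$ to both points. So bendings are the flows of complete analytic vector fields, and each class is an immersed submanifold by the orbit theorem [Sus]. An analytic function that does not vanish identically on a class can be made nonzero by arbitrarily small bendings. We call such conditions *generic*.

For a chain $p_1,\dots,p_k$, let $\Lambda_k$ be the real span of the operators $P_k$ over its class.

**2.1. Lemma.** *If $P\in\Lambda_{k-1}$, then $P$ and $PP_k+P_kP$ lie in $\Lambda_k$. In particular, $P_1,\dots,P_k\in\Lambda_k$, and the positions of $p_k$ span $\mathbb Cp_1+\dots+\mathbb Cp_k$. The symmetric statements hold for the first point of a chain.*

**Proof.** The projections onto the points of an arc of the geodesic through $p_{k-1},p_k$ span the same space as $P_{k-1}$, $P_k$, and $P_{k-1}P_k+P_kP_{k-1}$. Apply this to the generic positions of $p_{k-1}$, keeping $p_k$ fixed. ∎

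**2.2. Remark.** *Let a chain $p_1,\dots,p_k$ span $V$, and let $z\in\mathbb PV$. Generically, $z\notin\mathrm L(p_{k-1},p_k)$. If $k=3$, then $z$ generically lies on none of the three lines $\mathrm L(p_i,p_j)$.*

Indeed, by Lemma 2.1 we can rotate $\mathrm L(p_{k-1},p_k)$ about $p_k$. So a point common to all its positions would equal $p_k$, which moves. The line $\mathrm L(p_1,p_2)$ is symmetric, and $\mathrm L(p_1,p_3)$ can be rotated about either of its two points.

Lemma 2.1 also shows, by induction, that a tuple beginning with a chain that spans $V$ is generically a chain.

Put $\alpha:=\operatorname{Im}\operatorname{tr}(P_1P_2P_3)$. Bendings of the first triple preserve $\alpha$, because $\operatorname{Im}\operatorname{tr}(R_3R_2R_1)=-8\alpha$. A chain of three points spanning $V$ is regular iff $\alpha\ne0$.

**2.3. Lemma.** *In the class of a regular tuple, the first triple is generically regular.*

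**Proof.** If $p_3$ always lay in $\mathrm L(p_1,p_2)$, then all the $p_j$ would, by Lemma 2.1 applied to $p_3,\dots,p_n$. So we may assume that $p_1,p_2,p_3$ span $V$.

Suppose that $\alpha\equiv0$. The same lemma gives $\operatorname{Im}\operatorname{tr}(P_1P_2P_j)\equiv0$ for all $j$. Choose representatives of $p_1,p_2,p_3$ with real Gram matrix, and let $W$ be their real span. Bendings of the first triple keep it in $\mathbb PW$. For $j>3$, the alternating form $\operatorname{Im}(\langle x,p_j\rangle\langle p_j,y\rangle)$ on $W$ thus vanishes on every position of the pair $p_1,p_2$. If this form were nonzero, its kernel would lie on every position of $\mathrm L(p_1,p_2)$, contrary to Remark 2.2. So it is zero, and $p_j\in\mathbb PW$. This contradicts regularity. ∎

**2.4. Proposition.** *Near a tuple whose reflections act irreducibly, the product map is a submersion, and $\mathcal X$ is a manifold of dimension $4n-8$. If the first triple is regular, the class has this dimension.*

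**Proof.** The image of the differential is the sum of the $(-1)$-eigenspaces of the conjugations by $R(R_1\dots R_{j-1}p_j)$ on $\mathrm{su}V$. Its Killing orthogonal centralizes an irreducible group, so it is zero.

Let $d_k$ be the dimension of the class of $p_1,\dots,p_k$. Bending $p_k,p_{k+1}$ moves $p_{k+1}$ with velocity $P_kp_{k+1}$. We may do so after any bendings of the first $k$ points. Hence $d_{k+1}\ge d_k+e_k$, where $e_k$ is the real dimension of $\Lambda_kp_{k+1}$ modulo $\mathbb Cp_{k+1}$. As $d_2=1$, it suffices to prove that $e_2=3$ and that $e_k=4$ for $k\ge3$.

Choose $\langle p_1,p_2\rangle$ real. The elements of $\Lambda_2$ send $p_3$ to $\sum_{i,j\le2}t_{ij}\langle p_3,p_j\rangle p_i$, where $[t_{ij}]$ is any real symmetric matrix. The numbers $\langle p_3,p_1\rangle$ and $\langle p_3,p_2\rangle$ are $\mathbb R$-independent because $\alpha\ne0$. So $e_2=3$.

Suppose that $e_3<4$. Then some nonzero $y\perp p_4$ satisfies $\operatorname{Re}\langle Pp_4,y\rangle=0$ for all $P\in\Lambda_3$. Put $f(v):=(\langle v,p_4\rangle,i\langle v,y\rangle)$. By Lemma 2.1, $f(v)\in\mathbb C\cdot\mathbb R^2$ on the three geodesics joining $p_1,p_2,p_3$, in any position of this triple. By Remark 2.2, we may assume that $\ker f$ lies on none of the three lines. Scale the $p_i$ so that the $f(p_i)$ are real; they are pairwise independent. Taking $v=p_i+\langle p_i,p_j\rangle p_j$ shows that $\langle p_i,p_j\rangle$ is real. This contradicts $\alpha\ne0$.

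Finally, if $e_{k-1}=4$, the positions of $p_k$ contain an open set. Then $\Lambda_k$ contains all self-adjoint operators, and $e_k=4$. ∎

Lemma 2.3 and Proposition 2.4 prove Theorem 1.1 (a).

## 3. Area and connectedness

In this section, we bend a tuple until its partial products are loxodromic, and we show that tuples of this kind and of given area form a connected set.

**3.1. Definition.** A *lift* of $G\in\mathrm UV$ is a continuous function $a:\mathrm BV\to\mathbb R$ such that $\langle Gx,x\rangle/\langle x,x\rangle$ has argument $a(x)$.

Put $\widehat R(p):=-\sigma p\cdot R(p)$. The negative fixed points of $\widehat R(p)$ form a connected set and have eigenvalue $1$. So a lift $a$ of $G$ determines a unique lift of $\widehat R(p)G$ that agrees with $a$ at those $x$ for which $Gx$ is fixed by $\widehat R(p)$. This operation is involutive and continuous in $p$.

Starting from the zero lift of $1$, a tuple thus gives lifts $a_k$ of $G_k:=\widehat R(p_k)\dots\widehat R(p_1)$. Its *area* is $a_n$.

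Short relations preserve the area. For bendings this follows by continuity. For an orthogonal triple, evaluate at the $x$ for which $Gx$ is the negative point of the triple.

For negative points, $\operatorname{Re}(\langle x,y\rangle\langle y,z\rangle\langle z,x\rangle)<0$. Up to a positive factor, $\langle Gx',x'\rangle\langle x,Gx\rangle$ is the product of two such triple products, so it is never negative. Hence
$$|a(x)-a(x')|<\pi.\tag{3.2}$$
A lift extends continuously to the isotropic $v$ not fixed by $G$, as an argument of $-\langle Gv,v\rangle$.

Let $G$ be loxodromic, with eigenvalues $e^{i\theta}\lambda^{\pm1}$, $\lambda>1$, and $\mu=e^{-2i\theta}\det G$. Given a lift, we take $\theta\in\mathbb R$ to be its value on the axis. Choose eigenvectors $e_\pm,e_0$ and write $m:=x_+\overline x_-$, $r:=|x_0|^2$ in the corresponding coordinates, so that
$$\langle x,x\rangle=2\operatorname{Re}m+r,\qquad\langle Gx,x\rangle=e^{i\theta}(\lambda m+\lambda^{-1}\overline m)+\mu r.\tag{3.3}$$
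It follows that $|a(x)-\theta|<\frac\pi2$ for negative $x$, and also for isotropic $x$ outside $\mathrm L_G:=\mathrm L(e_+,e_-)$. Recall that the trace and the determinant detect loxodromic elements and determine their conjugacy classes [Gol, Theorem 6.2.4].

**3.4. Lemma.** *Let $G$ be loxodromic with a lift. Consider the points $p$ of a given sign $\sigma$, nonorthogonal to $e_\pm$ and $e_0$, for which $G':=\widehat R(p)G$ is loxodromic. The map $p\mapsto(\lambda',\theta')$ is open and has connected fibres. Its image is the strip $\lambda'>1$, $|\theta'-\theta|<\frac\pi2$, with the point $(\lambda,\theta)$ removed if $\sigma=1$.*

**Proof.** Normalize $\langle p,p\rangle=\sigma$, and let $m,r$ refer to $p$. By (3.3), $\operatorname{tr}G'=\sigma\operatorname{tr}G-2\langle Gp,p\rangle$ is a bijective real affine function of $m$. Since $\sigma G'$ is a rank one perturbation of $G$,
$$\det(\mu-\sigma G')=2\sigma\mu r\,(\mu-e^{i\theta}\lambda)(\mu-e^{i\theta}\lambda^{-1}).$$
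Both sides are affine in $m$, so this identity holds for every value of the trace, with $r:=\sigma-2\operatorname{Re}m$.

In terms of $\lambda',\theta'$, the left side is a positive multiple of $-\sigma\mu^2e^{i\theta}\cos(\theta'-\theta)$. The right side is a positive multiple of $-\sigma\mu^2e^{i\theta}r$. So $r>0$ iff $\cos(\theta'-\theta)>0$. Moreover, $|\theta'-\theta|<\pi$, because the two lifts agree somewhere.

The value $m=0$ occurs only for $\sigma=1$, and it corresponds to $(\lambda,\theta)$. The points with given $m\ne0$ and $r>0$ form one orbit of the connected centralizer of $G$, and $p\mapsto m$ is a submersion there. ∎

Call a tuple *loxodromic* if $p_1,p_2$ are nonorthogonal and span a hyperbolic line, and each further $p_k$ is as in Lemma 3.4 for $G=G_{k-1}$. This is an open condition. The $G_k$ then have parameters $(\lambda_k,\theta_k)$, with $\theta_2=0$.

**3.5. Corollary.** *Fix $k\ge3$ signs and a lifted loxodromic $G$ with the corresponding determinant. Loxodromic $k$-tuples giving $G$ and its lift exist iff $|\theta|<(k-2)\frac\pi2$. They form a connected set, except possibly when $k=3$ and $\theta=0$.*

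**Proof.** The pairs with given $\lambda_2$ form one $\mathrm{PU}V$-orbit. By Lemma 3.4, the map sending a loxodromic tuple to its list of parameters is open with connected fibres. The lists with $(\lambda_k,\theta_k)=(\lambda,\theta)$ form an open convex set with some affine subspaces removed. Outside the exceptional case, these subspaces have codimension $2$. So the corresponding tuples form a connected set. It fibres equivariantly over the conjugacy class of $G$, whose stabilizer in $\mathrm{PU}V$ is connected. Hence the fibre is connected. ∎

**3.6. Lemma.** *Let $G$ be nonscalar, with a lift $a$.*

(a) *If $p$ tends to an isotropic point $v$ not fixed by $G$, then $\widehat R(p)G$ becomes loxodromic and its parameter $\theta'$ tends to $a(v)$.*

(b) *For any open interval $I$ of length at least $\pi$, the set of such $v$ with $a(v)\in I$ is connected.*

**Proof.** (a) The trace tends to infinity, with argument tending to $a(v)$ modulo $2\pi$. Also, $\theta'$ is within $\frac\pi2$ of some value of $a$. So $|\theta'-a(v)|<\frac{3\pi}2$ by (3.2).

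(b) The nonfixed isotropic points form a connected set, so the values of $a$ on them form an interval. By (3.2), it is enough to join $v,v'$ whose values lie in an interval $(\chi-\frac\pi2,\chi+\frac\pi2)\subset I$. Again by (3.2), the condition $|a(u)-\chi|<\frac\pi2$ is equivalent to $\operatorname{Re}(e^{-i\chi}\langle Gu,u\rangle)<0$. This hermitian inequality defines a connected subset of the circle $\mathrm L(v,v')\cap\mathrm SV$. ∎

**3.7. Lemma.** *Let a tuple be as in Theorem 1.1 (b), with $F$ nonscalar. There is an isotropic $v$, not fixed by $F$, with $|a_n(v)|<(n-3)\frac\pi2$ and with the following property. The class contains tuples with $p_1,\dots,p_{n-1}$ loxodromic and $p_n$ arbitrarily close to $v$.*

**Proof.** Let $x,y,z$ be a chain with $\mathrm L(x,y)$ hyperbolic. We claim that, generically, neither vertex of the geodesic through $x,y$ is orthogonal to $z$. Such a vertex would make the negative of an eigenvalue $\ne1$ of $R(y)R(x)$ an eigenvalue of the fixed product. This allows only finitely many values of $\operatorname{ta}(x,y)$, so it suffices to see that this tance is not constant. If it were, $\operatorname{ta}(x,z)$ would be the same constant by Lemma 2.1. Bending $x,y$ would then show that $z$ is orthogonal to both vertices, hence to $y$. The claim follows.

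So bending a hyperbolic pair far enough makes the neighbouring pairs hyperbolic. We may therefore make $p_2,p_3$ hyperbolic, and then both $p_1,p_2$ and $p_3,p_4$.

Suppose that $p_1,\dots,p_{k-1}$ is loxodromic and $\mathrm L(p_k,p_{k+1})$ is hyperbolic, where $3\le k<n$. By small bendings, we arrange successively that:

- the tuple is a chain with regular first triple;
- $G_{k+1}$ is nonscalar (if $k+1<n$, bend $p_{k+1},p_{k+2}$);
- $\mathrm L(p_k,p_{k+1})$ is not $G_{k+1}$-stable (use Remark 2.2, as each stable line passes through one of finitely many points);
- neither vertex of the geodesic through $p_k,p_{k+1}$ is orthogonal to $p_{k+2}$, if $k+1<n$.

Then $\mathrm L(p_k,p_{k+1})\ne\mathrm L_{G_{k-1}}$, so some vertex $v$ lies outside $\mathrm L_{G_{k-1}}$. It is fixed by neither $G_{k-1}$ nor $G_{k+1}$. Bend $p_k,p_{k+1}$ towards $v$. The next pair, if there is one, becomes hyperbolic. By Lemma 3.6 (a), $p_1,\dots,p_k$ becomes loxodromic and $\theta_k\to a_{k-1}(v)$, where $|a_{k-1}(v)-\theta_{k-1}|<\frac\pi2$.

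At the last step, $|\theta_{n-2}|\le(n-4)\frac\pi2$. The limit of $\theta_{n-1}$ also equals $a_n(v)$, by Lemma 3.6 (a) applied to $G_n$. ∎

**Proof of Theorem 1.1 (b).** We have seen that equality of areas is necessary.

Let $F$ be nonscalar, fix the area $a_n$, and put $I:=\{\theta:|\theta|<(n-3)\frac\pi2\}$. By Lemma 3.6, there is a connected open set $U$ of points of sign $\sigma p_n$ with two properties. It contains all points of this sign close enough to any $v$ with $a_n(v)\in I$. For $p\in U$, the element $\widehat R(p)G_n$ is loxodromic with parameter $\theta(p)\in I$.

Let $\mathcal Y\subset\mathcal X$ be the open set of tuples of area $a_n$ with $p_1,\dots,p_{n-1}$ loxodromic and $p_n\in U$. Both given classes meet $\mathcal Y$ by Lemma 3.7. The projection $\mathcal Y\to U$ is open by Proposition 2.4. By Corollary 3.5, it is surjective, with connected fibres wherever $\theta(p)\ne0$ or $n>4$. If $n=4$, the equality $\theta(p)=0$ implies $\alpha=0$. So Lemma 2.3 shows that the analytic function $\theta(p)$ is not identically zero. An open surjection onto a connected space, with connected fibres over a dense set, has a connected domain. Thus $\mathcal Y$ is a connected manifold.

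Small bendings turn any tuple in $\mathcal Y$ into a chain spanning $V$. By part (a) of the theorem, its class is open unless it lies in a real plane. It remains to check that the real tuples have codimension at least $2$, so that they do not separate $\mathcal Y$.

A real plane $\mathbb PW$ containing a tuple satisfies $F\in\mathrm{SO}(W)$, and it contains a $(2n-3)$-dimensional family of tuples from $\mathcal Y$. Real planes form a $5$-manifold, and nontrivial conjugacy classes in $\mathrm{SO}(W)$ have dimension $2$. The conjugacy class of such an $F$ in $\mathrm{SU}V$ has dimension $6$, or $4$ if $F^2=1$. So the planes in question form a set of dimension $1$ or $3$, respectively. The codimension is therefore at least $2n-6$, or $2n-8$ if $F^2=1$. The case $n=4$, $F^2=1$ does not occur, since then $\operatorname{tr}(R_4F)$ is always real and $\alpha\equiv0$.

Finally, let $F$ be scalar. Bend both tuples into chains with regular first triple and hyperbolic first pair. By (a), conjugation by the connected group $\mathrm{PU}V$ preserves their classes, so we may assume that their last points coincide. Now apply the nonscalar case to the first $n-1$ points. ∎

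**Proof of Theorem 1.2.** Two tuples with equal products and areas have the same $G_n$. Taking determinants, their numbers of positive points have the same parity. By inserting cancelling pairs and orthogonal triples, we equalize the numbers of points of each sign.

If $p_j,p_{j+1}$ have opposite signs, let $w$ be the polar point of their line. Inserting $R(w)R(w)$ and applying two orthogonal relations interchanges the signs. So we can also equalize the sequences of signs.

Now put $q_1,q_2,q_3,q_3,q_2,q_1$ in front of both tuples, where $q_1,q_2,q_3$ is a regular negative triple. Small bendings make the tuples regular, and Theorem 1.1 (b) applies.

If the product is scalar, then $G_n=e^{ia_n}$ with $a_n\in\frac\pi3\mathbb Z$. These areas add under concatenation and change sign under reversal. A pentagon with $\delta\ne1$ has exactly one positive point [Ana, 5.1], so $e^{ia_5}=-\delta$. Its elements $G_2$ and $G_3=e^{ia_5}\widehat R(p_4)\widehat R(p_5)$ are loxodromic, with $\theta_2=0$ and $\theta_3=a_5$. As $|\theta_3-\theta_2|<\pi$, we get $a_5=\pm\frac\pi3$. So short relations transform any relation into a concatenation of copies of the pentagon or of its reverse. Reflections generate the simple group $\mathrm{PU}V$, which completes the proof. ∎

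## 4. Spacelike surfaces

In this section, we give a local criterion for discreteness and construct the pieces to which it will be applied.

A point $w\in\mathrm EV$ determines the complex geodesic $\mathbb Pw^\perp\cap\mathrm BV$. Given a map $\nu$ from a surface to $\mathrm EV$ and a point $v\in\mathrm BV\cup\mathrm SV$, put $f_v(x):=\langle\nu(x),v\rangle$, using local representatives.

**4.1. Lemma.** *Let a group $H$ act faithfully, properly, and cocompactly on a connected oriented surface $\Sigma$. Let $\nu:\Sigma\to\mathrm EV$ be continuous and equivariant for $\varrho:H\to\mathrm{PU}V$. Suppose that each $x\in\Sigma$ has a neighbourhood in which, for every $v\in\mathrm BV\cup\mathrm SV$ orthogonal to $\nu(x)$, the function $f_v$ vanishes only at $x$, with index $1$. Then the complex geodesics of the points $\nu(x)$ foliate $\mathrm BV$, and $\varrho$ is faithful and convex cocompact.*

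**Proof.** Let $\Xi:=\{(x,v)\in\Sigma\times\mathrm BV\mid f_v(x)=0\}$. Take a small closed disc $D$ around $x_0$. The complex geodesics of the points of $\partial D$ are ultraparallel to that of $x_0$. So they stay at distance at least some $\varepsilon>0$ from that of any $x$ near $x_0$.

If $v$ is at distance less than $\varepsilon$ from the latter complex geodesic, then $f_v$ has winding number $1$ on $\partial D$, by continuity. All zeros have index $1$, so $f_v$ has exactly one zero in $D$. This zero depends continuously on $v$.

By cocompactness, finitely many discs and their translates suffice, with a common $\varepsilon$. Thus $\Xi\to\mathrm BV$ is a local homeomorphism with a section over an $\varepsilon$-ball through every point. It is therefore a covering, hence a homeomorphism. So $\varrho$ is faithful and discrete. A path of length less than $\varepsilon$ in $\mathrm BV$ projects into a translate of one of the discs. Hence the orbit map is a quasi-isometric embedding, that is, $\varrho$ is convex cocompact. ∎

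Call a smooth piece of surface in $\mathrm EV$ *spacelike* if every $f_v$ has nondegenerate differential at its zeros. These differentials orient the piece, independently of $v$, and $\mathrm{PU}V$ respects the orientation. We measure angles at a point through the leading term of $f_v$. For instance, the positive part of a hyperbolic line is spacelike, with its usual orientation and angles.

Let $B$ be the product of the reflections in two distinct negative points, and put $T:=\operatorname{tr}B$. Let $\langle w,w\rangle=\sigma=\pm1$, and suppose that $\gamma:=\langle Bw,w\rangle$ is not real. Rescaling the eigenvectors of $B$, we find coordinates with the following properties. The form is $|v_1|^2-|v_2|^2+|v_0|^2$. The isometry $B$ is the boost by some $y>0$ in $(v_1,v_2)$, and the two points have the shape $(\sinh s,\cosh s,0)$. Finally, $w=(X,iY,Z)$ with $X>0$, $Y\in\mathbb R$, $Z\ge0$. Put
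$$C:=\cosh\tfrac y2,\qquad S:=\sinh\tfrac y2,\qquad W:=X^2+Y^2,\qquad d:=Y^2-X^2.$$
Then
$$T=4C^2-1,\qquad\gamma-\sigma=-2S^2d+4iSCXY.\tag{4.2}$$

Suppose now that $\sigma=1$ and
$$\operatorname{Im}\gamma>0,\quad\operatorname{Re}\gamma\le1,\quad T\le8,\quad9(T-3)+48(1-\operatorname{Re}\gamma)\le\frac{64(\operatorname{Im}\gamma)^2}{T+1}.\tag{4.3}$$
By (4.2) and $X^2Y^2=X^2(X^2+d)$, these conditions say that $Y\ge X$, $C\le\frac32$, and $X^2\ge\frac38$. Define
$$c:=\frac{XZ}{CW},\qquad M(s):=(\cosh s,\sinh s,c),\qquad\Delta_B:=\big\{(1-\tau)w+\tau M(s):0\le\tau\le1,\ |s|\le\tfrac y2\big\}.$$
The cone $\Delta_B$ has apex $w$. Its base is a fundamental segment for $B$ on the curve $M$. Both reflections preserve this curve and reverse its direction.

**4.4. Lemma.** (a) *The cone $\Delta_B$ lies in $\mathrm EV$ and is spacelike. At the apex, $\arg f_v$ is strictly monotone in $s$. The angle there is less than $2\pi$, and less than $\pi$ if $T\le5$.*

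(b) *The sides of $\Delta_B$ and $B\Delta_B$ that end at $M(\frac y2)$ form a path from $w$ to $Bw$ in $\mathrm L(w,Bw)$. In the coordinate $\zeta$ of the point $w+\zeta Bw$, it consists of the arc*
$$\zeta=\frac{e^{-i\varphi}}{\rho+e^{i\varphi}},\qquad\infty\ge\rho\ge0,$$
*followed by its inverse in the unit circle. Here $0<\varphi<\frac\pi2$ and $\sin^2\varphi\ge\frac{T+1}{2T-2}$. The cones lie to the right of the path. The angle on the left at $M(\frac y2)$ is $\pi-2\varphi$.*

**Proof.** (a) Put $g(c):=(X+cZ)^2-1-c^2$. We first show that
$$g\Big(\frac{XZ}{C'W}\Big)>0\quad\text{for }1\le C'\le\tfrac32.\tag{4.5}$$
With $\omega:=d/W\in[0,1)$ and $Z^2=1+d$, the product of $C'$ and this value of $g$ equals
$$(1-\omega+2X^2\omega)\Big(1+\frac\omega{2C'}\Big)-C'(1-X^2).$$
If $X^2\ge\frac12$, this is at least $\frac14$. Otherwise, it is concave in $\omega$. At $\omega=0$ it is at least $\frac1{16}$. At $\omega=1$ it is positive, because $X^2\ge\frac38>\frac9{25}\ge\big(\frac{C'}{C'+1}\big)^2$. This proves (4.5).

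Let $V_s$ be the real span of $w$, $M(s)$, $\dot M(s)$, with the form $\operatorname{Re}\langle-,-\rangle$. The last two vectors are orthogonal, with squares $1+c^2$ and $-1$. The square of the component of $w$ orthogonal to them, multiplied by $-(1+c^2)$, equals
$$g(c)+cX(\cosh s-1)\big(2Z-cX(\cosh s+1)\big).$$
This is positive, since $cX(\cosh s+1)\le2cXC\le Z$. So $V_s$ has signature $+--$.

As $\operatorname{Re}\langle w,M(s)\rangle>0$, each $x=(1-\tau)w+\tau M(s)$ is positive. Let $v\perp x$ be negative or isotropic. Every plane in $V_s$ through $x$ contains a negative vector, whereas $v^\perp$ contains none. So the kernel of $\langle-,v\rangle$ on $V_s$ is exactly $\mathbb Rx$. This proves that the cone is spacelike and gives monotonicity at the apex.

A nonzero real combination of $1,\cosh s,\sinh s$ has at most two zeros, so the apex angle is less than $2\pi$. Suppose that it is at least $\pi$. Then $v$ is orthogonal to $w$ and to a point $x=(x_1,x_2,c)$ on a chord of the base, with $1\le x_1\le C$. If $T\le5$, then $Cx_1\le\frac32$, and (4.5) gives
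$$|\langle w,x\rangle|^2-\langle x,x\rangle\ge x_1^2\,g(c/x_1)>0.$$
So $w,x$ span a hyperbolic line, which cannot be orthogonal to $v$.

(b) Define $\varphi$ by $\tan\varphi=YC/(XS)$. Then $\tan\varphi\ge C/S$, which is the stated bound. Direct computation shows that $e^{i\varphi}w+e^{-i\varphi}Bw$ is a positive multiple of $M(\frac y2)$. This gives the path and its angle.

At $M(0)$, take $v=(0,1,0)$. We have $\langle w,v\rangle/\langle\dot M(0),v\rangle=iY$, so the cone lies to the left of its base, directed by increasing $s$. Hence both cones lie to the right of the path. ∎

## 5. Pentagons

In this section, we prove Theorem 1.3. The case $\delta=1$ is known, and complex conjugation interchanges the other two cases. So let $\delta=e^{2\pi i/3}$. Exactly one point is positive [Ana, 5.1].

**5.1. Markings.** Cyclic shifts, the moves $(p_j,p_{j+1})\mapsto(p_{j+1},R_{j+1}p_j)$, and their inverses change the representation by automorphisms of $H_5$. We call the resulting tuples *markings*. They are again pentagons. Indeed, $\operatorname{tr}(R_3R_2R_1)=\delta\operatorname{tr}(R_4R_5)$ is not real, whereas it would be real if $p_1,p_2$ were equal or orthogonal.

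Given a marking, put $o:=p_1$ with $\langle o,o\rangle=\sigma=\pm1$, and put
$$B:=R_3R_2,\qquad A:=R_5R_4,\qquad T:=\operatorname{tr}B,\qquad t:=\operatorname{tr}A.$$
From $ABR(o)=\delta$ we get
$$\langle Bo,o\rangle=\sigma\,\frac{T+\delta t}2,\qquad\langle Ao,o\rangle=\sigma\,\frac{t+\delta T}2.$$
Replacing $(A,B)$ by $(B,R(o)AR(o))$ gives another marking and interchanges the traces. So we need only two types.

- **Type I:** $o$ is positive. Then $T,t>3$.
- **Type II:** $p_4$ or $p_5$ is positive. Then $T>3$ and $t=1-E$, where $E:=2+4|\operatorname{ta}(p_4,p_5)|>2$.

In type II, the operator $A_0:=-A^{-1}$ has eigenvalues $\lambda^{\pm1}$ on $\mathrm L_A$, where $\lambda>1$ and $\lambda+\lambda^{-1}=E$. Use the corresponding coordinates (3.3), and put $N:=2E+2+T$. The formula for $\langle Ao,o\rangle$ shows that $m=o_+\overline o_-$ is given by
$$m=-\frac N{4(E+2)}-\frac{i\sqrt3\,T}{4\sqrt{E^2-4}}.\tag{5.2}$$

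Let $p$ be the centre of any reflection in the dihedral group $\langle R_2,R_3\rangle$. Moves inside the pair $p_2,p_3$ put $p$ next to $o$. We then obtain a marking whose two pairs are $o,p$ and $p_4,p_5$, up to conjugation. The same applies to $\langle R_4,R_5\rangle$.

**5.3. Lemma.** *Every pentagon has either a marking of type I with $2T\le t+4$ and $2t\le T+4$, or a marking of type II with $E\le6$ and $T\le\min(E+4,8)$.*

**Proof.** Use the coordinates of (4.2) with $w=o$. The centres in $\langle R_2,R_3\rangle$ are points $(\sinh s,\cosh s,0)$ spaced by $\frac y2$. So one of them satisfies $2|\langle o,p\rangle|^2=W\cosh2s+d\le CW+d$. By (4.2), the inequality $C^2W^2<(\xi-d)^2$ is equivalent to the first inequality below. Thus, for $\xi>0$,
$$|\sigma+2\xi-\langle Bo,o\rangle|^2<(T+1)\xi^2\quad\Longrightarrow\quad2|\langle o,p\rangle|^2<\xi.\tag{5.4}$$

Fix a value of $E$, and let $T_*$ be the infimum of $T$ over the markings of type II with this $E$. The hypothesis of (5.4) must fail for $\xi=\frac{T_*+1}2$, since otherwise the pair $o,p$ has trace less than $T_*$. Letting $T\to T_*$, we obtain
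$$(T_*+1)^3-9T_*^2-3T_*(E-1)-(E-1)^2\le0.$$
If $T_*\ge E+4$, the left side is at least $(T_*-6)(T_*-2)^2>0$. If $E\le6$ and $T_*\ge8$, it is at least $T_*^3-6T_*^2-12T_*-24>0$. Hence $T_*<E+4$, and $T_*<8$ when $E\le6$.

Let $e$ be the infimum of $E$ over all markings of type II. If $e<6$, we are done.

Let $e\ge6$. Take a marking of type II with $E$ close to $e$ and $T<E+4$. By (5.2), $|\operatorname{Re}m|<\frac34$ and $|\operatorname{Im}m|<\frac45$, so $|m|<1.1$. The negative centres $p$ in $\langle R_4,R_5\rangle$ satisfy $|\langle o,p\rangle|^2=|m|\cosh2s-\operatorname{Re}m$, with the values of $s$ spaced by $\log\lambda$. For one of them, $\cosh2s\le\frac E2$, and the pair $o,p$ has trace less than $2.2E+2$. We thus get a marking of type I with both traces at most $3e-2$. Order them so that $T\ge t$.

Suppose that $2T>t+4$. Then $(T,t)$ lies in the convex hull of
$$(\tfrac72,3),\qquad(4,4),\qquad(3e-2,3e-2),\qquad(3e-2,3).$$
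The function $(T+1)(e-2)^2-|2e-2-T-\delta t|^2$ is concave in $(T,t)$. Its values at these four points are
$$\tfrac12e^2-2e-\tfrac{19}4,\qquad e^2-4e-8,\qquad(3e-1)(e-2)^2-(7e^2-10e+4),\qquad(3e-1)(e-2)^2-(e^2-3e+9).$$
All are positive for $e\ge6$. So (5.4) applies with $\xi=\frac{e-2}2$ and yields a marking of type II with $E<e$. This is a contradiction. Hence $2T\le t+4$, and then also $2t\le T+4$. ∎

We fix such a marking and construct a *flat tile* $\Phi$ in a hyperbolic line, lying to the left of the path in Lemma 4.4 (b).

**5.5. Type I.** Here $T,t\le4$. Take $w:=o$, so that $\gamma=\frac{T+\delta t}2$. The first three conditions in (4.3) are clear. The last one holds because
$$21+12t-15T<12(t-2)\le\frac{12t^2}{T+1}.$$
By symmetry, Lemma 4.4 applies to both $B$ and $A$. It gives cones $\Delta_B,\Delta_A$ with apex $o$ and angles $\varphi_B,\varphi_A\in(\frac\pi3,\frac\pi2)$.

Since $Bo=\delta A^{-1}o$, the path for $B$ from $o$ to $Bo$ and the path for $A$ from $A^{-1}o$ to $o$ lie in the same line. In the coordinate $\zeta$, both join $0$ and $\infty$, and they lie in the respective sectors
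$$-2\varphi_B\le\arg\zeta\le-\varphi_B,\qquad\varphi_A-\tfrac{2\pi}3\le\arg\zeta\le2\varphi_A-\tfrac{2\pi}3 .$$
These sectors are separated by the ray $\arg\zeta=-\frac\pi3$. Let $\Phi$ be the quadrangle between the paths that contains this ray. It lies to the left of both directed paths, within $-\pi<\arg\zeta<\frac\pi3$. Its angles at $o$ and $Bo$ equal $\varphi_A+\varphi_B-\frac{2\pi}3<\frac\pi3$.

The nonpositive points of the line form a disc that misses both paths. As $|\gamma|>1$, this disc contains $\zeta=-|\gamma|/\gamma$, whose argument lies in $(\frac\pi3,\pi)$. So $\Phi\subset\mathrm EV$.

**5.6. Type II.** Let $w\in\mathrm L_A$ be a unit positive vector orthogonal to $o$. Then $Bw=\delta A_0w$. Put $J:=\frac{\sqrt3\,T(E+2)}{2N}$. By (5.2),
$$w_+\overline w_-=\frac{\overline m}{2\operatorname{Re}m}=\frac12-\frac{iJ}{\lambda-\lambda^{-1}},\qquad\gamma=\delta\Big(\frac E2-iJ\Big).$$
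With $\kappa:=\frac{E+1}N\ge\frac14$ and $h:=\kappa(E+T)$, this gives
$$1-\operatorname{Re}\gamma=\tfrac12\kappa(E+4-T),\qquad\operatorname{Im}\gamma=\tfrac{\sqrt3}2h.$$
So (4.3) holds; its last condition follows from
$$9(T-3)+24h-48\kappa(T-2)\le24h-3(T+1)\le\frac{48h^2}{T+1}.$$
We obtain a cone $\Delta_B$ and an angle $\varphi\in(\frac\pi4,\frac\pi2)$. Put $\psi:=\frac{2\pi}3-\varphi$.

On $\mathrm L_A$, use the coordinate $z:=v_+/v_-$, scaled so that $|z|=1$ at $w$. The positive points are those with $\operatorname{Re}z>0$, and $A^{-1}$ acts by $z\mapsto\lambda^2z$. The reflections $R_4,R_5$ preserve the ray $z>0$ and reverse its direction.

The first half of the path from $w$ to $Bw$ consists of the points $\eta w+A_0w$, where $\eta=e^{-i\psi}(\rho+e^{i\varphi})$. Since $\operatorname{Re}\eta>0$ and $|\eta|>1$ for $\rho>0$, its interior lies in $1<|z|<\lambda$. The second half is its inverse in the circle $|z|=\lambda$.

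We claim that $\operatorname{Im}z<0$ along the path. By the formula for $w_+\overline w_-$, the claim amounts to
$$|\eta|^2+1+E\operatorname{Re}\eta+K\operatorname{Im}\eta>0,\qquad K:=\frac{(E-2)(2E+2+T)}{\sqrt3\,T}.\tag{5.7}$$
This is clear if $\operatorname{Im}\eta\ge0$. Otherwise, for fixed $\eta$ and $T$, the left side is concave in $E$ and positive at $E=2$. So we may take $E=6$ and replace $K$ by $2k/\sqrt3$, for any $k\ge2(14+T)/T$.

Then (5.7) fails only on the disc with centre $-\frac{6+iK}2$ and radius $\frac12\sqrt{32+K^2}$. The point $\eta$ lies on the line $\operatorname{Im}(\eta e^{i\psi})=\sin\varphi$. This line misses the disc if
$$(5+k)\sin\varphi+\frac{9-k}{\sqrt3}\cos\varphi>\sqrt{32+\tfrac43k^2}.$$
The left side is a positive sinusoid on $[\frac\pi4,\frac\pi2]$, hence concave there. So it suffices to check $\varphi=\frac\pi2$ and the lower bound $\varphi_0$ given by Lemma 4.4 (b). Three cases cover all $T$:

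| range of $T$ | $k$ | $\sin^2\varphi_0$ | left side at $\varphi_0$ | left side at $\pi/2$ | right side |
|---|---|---|---|---|---|
| $(3,4]$ | $34/3$ | $5/6$ | $>14.35$ | $>16$ | $<14.26$ |
| $[4,5]$ | $9$ | $3/4$ | $>12.12$ | $14$ | $<11.84$ |
| $[5,8]$ | $38/5$ | $9/14$ | $>10.58$ | $12.6$ | $<10.45$ |

This proves the claim.

Let $\Phi$ be the part of the annulus $1\le|z|\le\lambda^2$, $\operatorname{Re}z>0$, between the path and the segment $[1,\lambda^2]$. It lies to the left of the path. Its angles at $w$ and $Bw$ equal $\frac\pi2-\psi$, and its angles on the ray $z>0$ are right angles.

**Proof of Theorem 1.3.** Take abstract copies of $\Phi$ and of the cones, labelled by the elements of $H_5$. We write $A,B$ also for $r_5r_4,r_3r_2$, so that $AB=r_1$ in $H_5$. Glue the copies equivariantly as follows.

- Along the path for $B$, glue $\Phi$ to $\Delta_B$ and $B\Delta_B$. The bases of the cones $B^j\Delta_B$ form a line. Glue it to its $r_2$-translate, matching the points with the same image on the curve $M$.
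- In type I, glue $\Phi$ to $\Delta_A$ and $A^{-1}\Delta_A$ along the path for $A$. Glue the line of bases of the cones $A^j\Delta_A$ to its $r_4$-translate in the same way.
- In type II, glue $\Phi$ to $A^{\pm1}\Phi$ along the circles $|z|=1$ and $|z|=\lambda^2$. Glue the line $z>0$ to its $r_4$-translate.

The tiles around $w$ are $\Delta_B,\Phi,\Delta_A,A\Phi$, followed by their $r_1$-translates; in type II, the tile $\Delta_A$ is omitted. So we obtain a surface $\Sigma$ with a faithful, proper, cocompact action of $H_5$ and an equivariant map $\nu:\Sigma\to\mathrm EV$. The surface is connected, because $A,B,r_2,r_4$ generate $H_5$.

All tiles are spacelike, and adjacent tiles lie on opposite sides of their common side. Along the paths, this follows from Lemma 4.4 (b). Along the glued lines, it holds because the reflections preserve orientation and reverse the direction of the line. Along the circles in type II, it is clear. So $\Sigma$ is oriented. Every zero of every $f_v$ is isolated, uniformly in $v$ by compactness, and its index is the total angle divided by $2\pi$. By continuity, this index does not depend on $v$.

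It remains to check that the total angle at each vertex is $2\pi$.

At a vertex on a glued line, the angle on either side is an odd multiple of $\pi$, because the line is smooth. It is made of at most three angles, each less than $\pi$. So it equals $\pi$.

At $w$, take any $v$ in type I, and take $v=o$ in type II. The reflection $R(o)$ changes the sign of the leading term of $f_v$. So the angles of the listed tiles, which form half of the cycle, add up to an odd multiple of $\pi$. By Lemma 4.4 (a), this sum is less than $2\pi+\frac{2\pi}3$ in type I, and less than $2\pi+(\pi-2\psi)$ in type II. In both cases it is less than $3\pi$, so it equals $\pi$.

Thus all indices equal $1$, and Lemma 4.1 applies. ∎

## 6. References

[ABG] S. Anan'in, E. C. B. Gonçalves, *A hyperelliptic view on Teichmüller space. I*, arXiv:0709.1711

[AGG] S. Anan'in, C. H. Grossi, N. Gusevskii, *Complex hyperbolic structures on disc bundles over surfaces*, Int. Math. Res. Not. **2011** (2011), no. 19, 4295–4375

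[Ana] S. Anan'in, *Reflections, bendings, and pentagons*, arXiv:1201.1582

[BFr] H. C. Botós, F. A. Franco, *A non-trivial family of trivial bundles with complex hyperbolic structure*, arXiv:2411.02213

[BHe] F. Beukers, G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. **95** (1989), 325–354

[FGr] F. A. Franco, C. H. Grossi, *Special elliptic isometries, relative SU(2,1)-character varieties, and bendings*, arXiv:1908.10434

[Fra] F. A. Franco, *Basic PU(1,1)-representations of the hyperelliptic group are discrete*, arXiv:2106.09569

[Gol] W. M. Goldman, *Complex hyperbolic geometry*, Oxford University Press, 1999

[Sus] H. J. Sussmann, *Orbits of families of vector fields and integrability of distributions*, Trans. Amer. Math. Soc. **180** (1973), 171–188

[Xia] E. Z. Xia, *The moduli of flat PU(2,1) structures on Riemann surfaces*, Pacific J. Math. **195** (2000), 231–256
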